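\documentclass{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Generic zero dimensionality for circle diffeomorphisms]
{An elementary proof of the generic zero dimensionality
of invariant measures for circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S. Matsumoto proved that, among the $C^\infty$ circle diffeomorphisms
with a given Liouville rotation number, a generic one has an invariant
measure of Hausdorff dimension zero. We obtain this theorem from a single
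additive perturbation. Neither Yoccoz's density theorem nor approximation
by conjugacy is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_\alpha$ be the space of orientation preserving $C^\infty$
diffeomorphisms of $S^1=\R/\Z$ with rotation number $\alpha$. When
$\alpha$ is irrational, each $f\in F_\alpha$ preserves exactly one
probability measure $\mu_f$. Its Hausdorff dimension $\dim_H(\mu_f)$ is
the infimum of the Hausdorff dimensions of the Borel sets of full
measure. We write
$$
S^d_\alpha=\{f\in F_\alpha\mid \dim_H(\mu_f)=d\}.
$$

If $\alpha$ is Diophantine, every element of $F_\alpha$ is smoothly
conjugate to a rotation, by the theorem of M. R. Herman \cite{H} and
J.-C. Yoccoz \cite{Y1}, so that $F_\alpha=S^1_\alpha$. For Liouville
$\alpha$, V. Sadovskaya \cite{S} constructed elements of $S^d_\alpha$
for all $d\in[0,1]$, and S. Matsumoto \cite{M1} proved that the generic
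value is $d=0$, in the following strong sense.

\begin{Theorem}[Matsumoto] \label{t}
If $\alpha$ is a Liouville number, there are $C^0$ open and $C^\infty$
dense subsets $U_1,U_2,\ldots$ of $F_\alpha$ such that
$\bigcap_nU_n\subset S^0_\alpha$.
\end{Theorem}

The proof in \cite{M1} has two main ingredients. One is an infinite
sequence of conjugations, with estimates on all their derivatives as in
\cite{FS} and \cite{S}, which yields examples near the rotation. The
other is the deep theorem of Yoccoz \cite{Y2} that the smooth conjugates
of the rotation are $C^\infty$ dense in $F_\alpha$.

The aim of this note is to prove Theorem \ref{t} with neither of them.
We start from an arbitrary $f\in F_\alpha$ and a rational $p/q$, say
below $\alpha$. Subtracting a constant from $f$, we create a semistable
periodic orbit. We then add a function $\varphi\geq0$ which vanishes on
this orbit, and restore the rotation number by a second constant.
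Monotonicity shows that the resulting map $g$ satisfies
$$
\int\varphi\,d\mu_g\leq q\alpha-p,
$$
and this forces $\mu_g$ to concentrate near $q$ points. No derivative of
an iterate or of a conjugacy is estimated. The only dynamical input is
the basic theory of the rotation number recalled in Paragraph 2.2; even
Denjoy's theorem is not used.

Some of these ideas are old. The use of semistable periodic orbits to
produce singular conjugacies goes back to V. I. Arnold \cite{A}; see also
\cite[Chapt.\ XII]{H} and \cite[Sect.\ 12.5]{KH}. In that construction
the rotation number is not prescribed. Translating $f$ until the rotation
number becomes $p/q$, and integrating the displacement of the $q$-th
iterate against the invariant measure, is the method by which Matsumoto
\cite[Sect.\ 2]{M2} estimates the variation of the rotation number in a
family. The arguments of our Sect.\ 3 are standard, and Lemma
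\ref{l:dim} follows the end of \cite[Sect.\ 3]{M1}. What we add is the
perturbation in Lemma \ref{l:key}.

\section{Preliminaries}

2.1. \ \ An irrational $\alpha\in\R$ is {\em Liouville} if for every $N$
there are integers $p$ and $q\geq2$ with $\abs{\alpha-p/q}<q^{-N}$.
Letting $N\to\infty$, we see that such a number satisfies
\begin{equation} \label{e:liouville}
\inf_{p\in\Z,\ q\geq1}\ q\,\abs{q\alpha-p}^c=0
\quad\mbox{for every } c>0.
\end{equation}

\bigskip
2.2. \ \ Functions on $S^1$ and subsets of $S^1$ are also regarded as
$1$-periodic functions on $\R$ and $1$-periodic subsets of $\R$. By a
{\em lift} we mean an increasing homeomorphism $f$ of $\R$ such that
$f-\id$ is $1$-periodic. The functions $(f^k-\id)/k$ converge uniformly
to a constant $\rho(f)$, the rotation number. We use the following
classical facts (\cite[Chapt.\ 11]{KH}).

\smallskip
(a) $\rho$ is continuous in the $C^0$ topology, and $f\leq g$ implies
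$\rho(f)\leq\rho(g)$.

\smallskip
(b) If $f^q(x)=x+p$ for some $x\in\R$ and integers $p$ and $q\geq1$,
then $\rho(f)=p/q$.

\smallskip
(c) If $\rho(f)$ is irrational, the induced map of $S^1$ has a unique
invariant probability measure $\mu_f$.

\smallskip
From now on $\alpha$ is an irrational real number, and an element of
$F_\alpha$ is identified with its lift $f$ such that $\rho(f)=\alpha$.
Since $f^k-\id=\sum_{j=0}^{k-1}(f-\id)\circ f^j$, the $\mu_f$-integral
of $(f^k-\id)/k$ does not depend on $k$, and hence equals $\alpha$. Thus
for all integers $p$ and $q\geq1$,
\begin{equation} \label{e:mean}
\int_{S^1}(f^q-\id-p)\,d\mu_f=q\alpha-p.
\end{equation}

If two lifts satisfy $g\geq h$, then $g^{q-1}\geq h^{q-1}$, and so
$h\circ g^{q-1}\geq h^q$. That is,
\begin{equation} \label{e:compare}
g^q\geq h^q+(g-h)\circ g^{q-1}.
\end{equation}

\bigskip
2.3. \ \ For a $C^\infty$ function $\varphi$ on $S^1$, put
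$\norm{\varphi}_r=\max_{0\leq j\leq r}\sup\abs{\varphi^{(j)}}$. The open
$\delta$-neighbourhood of a set $P\subset S^1$ is denoted by
$V(P,\delta)$.

\begin{lemma} \label{l:bump}
For any nonempty finite set $P\subset S^1$ and $0<\delta\leq1$, there is
a $C^\infty$ function $\chi\geq0$ on $S^1$ which is $0$ on $P$, is $1$
outside $V(P,\delta)$, and satisfies $\norm{\chi}_r\leq C_r\delta^{-r}$
for all $r$. The constant $C_r$ depends on $r$ alone.
\end{lemma}

\begin{proof}
Fix a $C^\infty$ function $\kappa\geq0$ on $\R$ with integral $1$ and
support in $(-1/2,1/2)$. Let $\chi$ be the convolution of
$\delta^{-1}\kappa(\cdot/\delta)$ with the indicator function of
$\R\setminus V(P,\delta/2)$. It takes the required values, and
$\abs{\chi^{(j)}}\leq\delta^{-j}\int_\R\abs{\kappa^{(j)}}$.
\end{proof}

\section{The $G_\delta$ set}

\begin{definition} \label{d}
For $n\geq1$, let $U_n$ be the set of $f\in F_\alpha$ for which there
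are a nonempty finite set $P\subset S^1$ and a number $\delta>0$ with
$$
\#P\cdot\delta^{1/n}<2^{-n}
\quad\mbox{and}\quad
\mu_f(V(P,\delta))>1-2^{-n}.
$$
\end{definition}

\begin{lemma} \label{l:open}
The set $U_n$ is $C^0$ open in $F_\alpha$.
\end{lemma}

\begin{proof}
Let $f_k\to f$ uniformly in $F_\alpha$. Every weak$^*$ limit point of
$(\mu_{f_k})$ is $f$-invariant, so $\mu_{f_k}\to\mu_f$ by (c). Hence
$\liminf_k\mu_{f_k}(V)\geq\mu_f(V)$ for any open set $V$, and a pair
$(P,\delta)$ which works for $f$ works for $f_k$ when $k$ is large.
\end{proof}

\begin{lemma} \label{l:dim}
We have $\bigcap_nU_n\subset S^0_\alpha$.
\end{lemma}

\begin{proof}
Let $f\in\bigcap_nU_n$, and for each $n$ choose $(P_n,\delta_n)$ as in
Definition \ref{d}. Note that $\delta_n<2^{-n}$. The set
$Z_m=\bigcap_{n\geq m}V(P_n,\delta_n)$ satisfies
$\mu_f(Z_m)\geq1-2^{1-m}$. Given $d>0$ and $n\geq\max\{m,1/d\}$, it is
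covered by $\#P_n$ balls of radius $\delta_n$, and
$\#P_n\cdot\delta_n^d<2^{-n}$. Letting $n\to\infty$, we find that its
$d$-dimensional Hausdorff measure vanishes. Therefore $\bigcup_mZ_m$ has
full $\mu_f$-measure and Hausdorff dimension $0$.
\end{proof}

\section{Proof}

In view of Lemmas \ref{l:open} and \ref{l:dim}, Theorem \ref{t} is
reduced to the following statement.

\begin{proposition} \label{p}
If $\alpha$ is Liouville, then each $U_n$ is $C^\infty$ dense in
$F_\alpha$.
\end{proposition}

We first carry out the perturbation described in the introduction. It
works for every irrational $\alpha$.

\begin{lemma} \label{l:key}
Let $f\in F_\alpha$, let $p$ and $q\geq1$ be integers, and put
$\theta=\abs{q\alpha-p}$. There is a nonempty set $P\subset S^1$ of at
most $q$ points with the following property. If $\varphi\geq0$ is a
$C^\infty$ function on $S^1$ which vanishes on $P$ and satisfies
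$\norm{\varphi'}_0<\min f'$, then there is $g\in F_\alpha$ such that
$$
\int_{S^1}\varphi\,d\mu_g\leq\theta
\quad\mbox{and}\quad
\norm{g-f}_r\leq\norm{\varphi}_r+\theta\ \ \mbox{for all } r.
$$
\end{lemma}

\begin{proof}
Conjugating by $x\mapsto-x$ and replacing $(\alpha,p)$ by $(-\alpha,-p)$
if necessary, we may assume that $\theta=q\alpha-p>0$. Consider the lifts
$f_t=f-t$ and the continuous function
$$
m(t)=\min_x\,\bigl(f_t^q(x)-x-p\bigr).
$$
The function $f^q-\id-p$ has no zero by (b), and has mean $\theta$ by
(\ref{e:mean}). Hence $0<m(0)\leq\theta$. By (\ref{e:compare}) we have
$f^q\geq f_\theta^q+\theta$, so $m(\theta)\leq m(0)-\theta\leq0$. Thus
$m(t)=0$ for some $t\in(0,\theta]$. This means that $h=f_t$ satisfies
\begin{equation} \label{e:semistable}
h^q\geq\id+p,\quad\mbox{with equality at some point } x_0.
\end{equation}
Let $P$ be the $h$-orbit of $x_0$ in $S^1$. It has at most $q$ points.

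Given $\varphi$ as in the statement, put
$$
g_s=h+\varphi+s,\qquad 0\leq s\leq t.
$$
These are lifts of $C^\infty$ diffeomorphisms, since
$g_s'=f'+\varphi'>0$. The map $g_0$ agrees with $h$ along the orbit of
$x_0$, so $\rho(g_0)=p/q<\alpha$ by (b). At the other end,
$g_t=f+\varphi\geq f$, so $\rho(g_t)\geq\alpha$. By the continuity of
$\rho$, some $g=g_s$ belongs to $F_\alpha$. As $g-f=\varphi-(t-s)$ and
$0\leq t-s\leq\theta$, the bound on $\norm{g-f}_r$ holds.

Finally, since $g-h\geq\varphi\geq0$, (\ref{e:compare}) and
(\ref{e:semistable}) give
$$
g^q-\id-p\ \geq\ \varphi\circ g^{q-1}.
$$
Integrate this against $\mu_g$. The left side yields $\theta$ by
(\ref{e:mean}), and the right side yields $\int\varphi\,d\mu_g$ by
invariance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p}]
Fix $n$, a map $f\in F_\alpha$, an integer $r\geq1$ and a number
$0<\varepsilon<\min f'$. We must find $g\in U_n$ with
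$\norm{g-f}_r<\varepsilon$. For integers $p$ and $q\geq1$, define
$\delta>0$ by
$$
\delta^{r+2}=\theta=\abs{q\alpha-p}.
$$
By (\ref{e:liouville}) with $c=1/(n(r+2))$, we can make $q\delta^{1/n}$,
and with it $\delta$, as small as we wish. Choose $p$ and $q$ so that
$$
q\,\delta^{1/n}<2^{-n}
\quad\mbox{and}\quad
(C_r+1)\,\delta<\varepsilon.
$$
In particular $\delta<2^{-n}$.

Take $P$ from Lemma \ref{l:key} and $\chi$ from Lemma \ref{l:bump}, and
put $\varphi=\delta^{r+1}\chi$. Then
$\norm{\varphi}_r\leq C_r\delta<\min f'$, so Lemma \ref{l:key} provides
$g\in F_\alpha$ with $\int\varphi\,d\mu_g\leq\delta^{r+2}$ and
$$
\norm{g-f}_r\leq C_r\delta+\delta^{r+2}<\varepsilon.
$$
It follows that
$$
\mu_g\bigl(S^1\setminus V(P,\delta)\bigr)
\leq\int_{S^1}\chi\,d\mu_g\leq\delta<2^{-n}.
$$
Since also $\#P\cdot\delta^{1/n}\leq q\,\delta^{1/n}<2^{-n}$, we have
$g\in U_n$. This proves Proposition \ref{p}, and hence Theorem \ref{t}.
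\end{proof}

\end{document}
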